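\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Manifolds of signature zero that are not twisted doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twisted double $W\cup_h -W$ has signature zero. In high dimensions the converse is known for simply connected manifolds, by work of Winkelnkemper, and for odd dimensional manifolds, by work of Lawson and Quinn. We show that the converse is false in every dimension $4m\geq 8$, with no restriction placed on $W$ or $h$. The counterexamples can be taken negatively curved, and locally symmetric when $m$ is odd. They come from a vanishing theorem for bundles over $S^1$: if the Pontryagin classes of the fiber come from a flat bundle with an indefinite Hermitian form, then all Pontryagin numbers of the total space are zero, whatever the monodromy.
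\end{abstract}

\maketitle

\section{Introduction}

A \emph{twisted double} is a closed manifold of the form $M=W\cup_h-W$, where $W$ is a compact manifold, $-W$ is $W$ with its orientation reversed, and $h$ is an orientation preserving diffeomorphism of $\partial W$. Neither $W$ nor $\partial W$ is required to be connected. Heegaard splittings of 3--manifolds are the basic examples. Throughout, manifolds are smooth and oriented, and characteristic classes have rational coefficients.

By Novikov additivity, a twisted double has signature zero. It is a classical problem to decide whether this is the only condition; see \cite[Chapter 30 and Appendix]{Ranicki} for the history. Every open book is a twisted double, so the answer is yes for simply connected manifolds of dimension greater than six \cite{Winkelnkemper}, and for all manifolds of odd dimension \cite{Lawson,Quinn}.

In even dimensions Quinn found a further obstruction to open books, and Ranicki developed the corresponding theory for twisted doubles \cite{Quinn,Ranicki}. This obstruction applies when the two halves are identified compatibly with their maps to $B\pi_1(M)$. In that situation Novikov additivity also kills the signature of $M$ with coefficients in any flat Hermitian bundle (compare \cite{Neumann}). Without compatibility the argument fails. For instance, a product of closed surfaces of genus two has a nonzero twisted signature and is not an open book, but it is an untwisted double. Other results concern the case where $W$ is a thickening of a low dimensional complex \cite{NNP}. We know of no earlier obstruction, apart from the signature, that applies to arbitrary $W$ and $h$. We prove the following.

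\begin{thm}\label{examples}
For every $m\geq2$ there is a closed connected $4m$--manifold $M$ of signature zero such that neither $M$ nor any finite cover of $M$ is a twisted double. One can choose $M$ to have negative sectional curvature. If $m$ is odd, one can instead choose $M$ to be a Hermitian locally symmetric space.
\end{thm}

A \emph{flat Hermitian bundle} is a complex vector bundle $E$ with a flat connection and a parallel nondegenerate Hermitian form, which may be indefinite. Any bundle with a nondegenerate Hermitian form has an orthogonal splitting $E=E^+\oplus E^-$ into a positive definite and a negative definite subbundle. These are unique up to isomorphism, and in general they are not flat. We say that a manifold has \emph{flat Pontryagin classes} if it carries a flat Hermitian bundle $E$ such that each of its Pontryagin classes is a rational polynomial in the Chern classes of $E^+$ and $E^-$. Every locally symmetric space of noncompact type has this property.

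\begin{thm}\label{doubles}
Let $M$ be a closed $4m$--manifold with flat Pontryagin classes, $m\geq 1$. Cutting $M$ into two pieces along a closed hypersurface and regluing them by an orientation preserving diffeomorphism of the hypersurface does not change any Pontryagin number. In particular, if $M$ is a twisted double, then all its Pontryagin numbers vanish.
\end{thm}

This will follow from our main result, which concerns bundles over the circle. Write $T_h=N\times[0,1]/(x,1)\sim(h(x),0)$ for the mapping torus of $h\colon N\to N$.

\begin{thm}\label{main}
Let $N$ be a closed $(4m-1)$--manifold with flat Pontryagin classes. Then all Pontryagin numbers of $T_h$ vanish, for every orientation preserving diffeomorphism $h$ of $N$.
\end{thm}

\begin{rem}
Some hypothesis on $N$ is needed, since every bordism class of signature zero contains a mapping torus \cite{KKNO}. On the other hand there is no hypothesis on $h$. It may happen that no power of $h$ preserves the flat bundle.
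\end{rem}

In Section 2 we show that a power of $h$ preserves the flat bundle up to a deformation along which certain twisted Betti numbers stay constant. This forces a collection of indices on the mapping torus to vanish, and those indices determine the Pontryagin numbers. Section 3 contains the examples.

Several of the ingredients are known. Signature operators twisted by families of flat Hermitian bundles are due to Lusztig \cite{Lusztig}, and their use in detecting characteristic classes of locally symmetric spaces is developed in \cite{Lusztig,Gromov}. Ebert \cite{Ebert} used the constant dimension of the kernel to prove that the family index of the odd signature operator vanishes, and Step 3 below is a twisted version of that argument over the circle. The role of jumps in twisted cohomology along a path of representations is familiar from the study of eta invariants \cite{FarberLevine}.

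\section{The Main Theorem}

We prove Theorem \ref{main} in four steps, and then deduce Theorem \ref{doubles}.

The manifold $T_{h^s}$ is an $s$--fold cover of $T_h$, so its Pontryagin numbers are $s$ times those of $T_h$. We may therefore replace $h$ by any positive power. A power of $h$ preserves each component of $N$, so we may assume that $N$ is connected. After an isotopy, $h$ fixes a base point and induces an automorphism $h_*$ of $\pi=\pi_1(N)$. Let $E$ be the flat Hermitian bundle given by the hypothesis, and let $\rho_0\colon\pi\to U(p,q)$ be its holonomy.

\smallskip
\noindent\textit{Step 1: Choosing finitely many coefficient bundles}

Let $\mathcal C$ be the ring of rational polynomials in $x_1,\dots,x_p,y_1,\dots,y_q$ that are symmetric in the $x_i$ and symmetric in the $y_i$, modulo terms of polynomial degree greater than $2m$. Suppose that $V=V^+\oplus V^-$ is a bundle with a Hermitian form of signature $(p,q)$ over a $4m$--manifold. An element $f\in\mathcal C$ then defines a cohomology class $f(V)$, by substituting the Chern roots of $V^+$ for the $x_i$ and those of $V^-$ for the $y_i$.

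For a finite, possibly empty, sequence $a=(a_1,\dots,a_r)$ with $1\leq a_i\leq p+q$, put
\[
S_aV=\Lambda^{a_1}V\otimes\dots\otimes\Lambda^{a_r}V .
\]
This bundle inherits a nondegenerate Hermitian form. Let $e_k$ be the $k$th elementary symmetric polynomial, and set
\[
z=(e^{x_1},\dots,e^{x_p},-e^{y_1},\dots,-e^{y_q}),\qquad
\theta_a=e_{a_1}(z)\cdots e_{a_r}(z)\in\mathcal C .
\]
The form on $\Lambda^iV^+\otimes\Lambda^jV^-$ is definite of sign $(-1)^j$, and signs multiply under tensor products. Hence
\begin{equation}\label{theta}
\ch\big((S_aV)^+\big)-\ch\big((S_aV)^-\big)=\theta_a(V).
\end{equation}

We claim that the $\theta_a$ span $\mathcal C$. Their span is the subalgebra generated by the $e_k(z)$, so it contains every power sum of the entries of $z$. With $u_j=\sum_i x_i^j/j!$ and $v_j=\sum_i y_i^j/j!$, the $k$th power sum is
\[
\sum_{j=0}^{2m}k^j\big(u_j+(-1)^kv_j\big).
\]
Take $2m+1$ distinct odd values of $k$ and invert the Vandermonde matrix. This shows that each $u_j-v_j$ is in the span. Even values of $k$ give each $u_j+v_j$ in the same way. The $u_j$ and $v_j$ generate $\mathcal C$, so the claim follows.

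Since $\mathcal C$ is finite dimensional, we can fix a finite set $\mathcal S$ of sequences such that the $\theta_a$ with $a\in\mathcal S$ span $\mathcal C$. This set depends only on $p$, $q$ and $m$.

\smallskip
\noindent\textit{Step 2: Extending $E$ over the mapping torus}

A finite generating set of $\pi$ identifies $R=\Hom(\pi,U(p,q))$ with a real algebraic set. For $\rho\in R$, let $E_\rho$ be the associated flat bundle on $N$, and let $b_a(\rho)$ be the total dimension of $H^*(N;S_aE_\rho)$. Define
\[
Z=\{\rho\in R : b_a(\rho)=b_a(\rho_0)\text{ for all }a\in\mathcal S\}.
\]
With respect to a finite cell structure on $N$, the twisted coboundary maps are matrices whose entries are polynomial functions of the real coordinates of $\rho$. Thus $Z$ is defined by finitely many conditions on ranks of polynomial matrices, and it is semialgebraic. A semialgebraic set is a finite union of connected smooth submanifolds of the ambient Euclidean space \cite[Proposition 2.9.10]{BCR}. Fix such a decomposition of $Z$.

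The map $\rho\mapsto\rho\circ h_*$ and its inverse are polynomial maps of $R$. They preserve $Z$, because $E_{\rho\circ h_*}\cong h^*E_\rho$. So there are $i<j$ such that $\rho_0\circ h_*^i$ and $\rho_0\circ h_*^j$ lie in the same submanifold of the decomposition. Join them by a smooth path in this submanifold, and compose the path with $h_*^{-i}$. After replacing $h$ by $h^{j-i}$, we have a smooth path
\[
\rho_t\in Z\quad(0\leq t\leq1),\qquad \rho_1=\rho_0\circ h_* .
\]
We parametrize it to be constant near its ends.

Let $\widetilde N$ be the universal cover of $N$, and let $\pi$ act on $\widetilde N\times[0,1]\times\C^{p+q}$ by
\[
\gamma(x,t,v)=(\gamma x,t,\rho_t(\gamma)v).
\]
The quotient is a bundle with a Hermitian form over $N\times[0,1]$. Let $\tilde h$ be the lift of $h$ satisfying $\tilde h(\gamma x)=h_*(\gamma)\tilde h(x)$. The map $(x,1,v)\mapsto(\tilde h(x),0,v)$ descends to an isomorphism of flat Hermitian bundles between the two ends, covering $h$.

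Gluing by this isomorphism gives a bundle $\E$ with a Hermitian form over $T=T_h$. It has a smooth family of flat connections along the fibers $N_t$ of $T\to S^1$, and $\E|_{N_t}=E_{\rho_t}$. In particular $\E|_{N_0}=E$. For each $a\in\mathcal S$, the dimension of $H^*(N_t;S_a\E)$ is independent of $t$.

\smallskip
\noindent\textit{Step 3: Vanishing of the indices}

Let $L_i(T)\in H^{4i}(T;\Q)$ be the Hirzebruch classes. Put $\ell_i=4^{-i}L_i(T)$ and $\ell=\sum_{i\geq0}\ell_i$, so that $\ell_0=1$. Fix $a\in\mathcal S$ and write $F=S_a\E$. We show that
\begin{equation}\label{vanish}
\big\langle \ell\cdot(\ch F^+-\ch F^-),[T]\big\rangle=0 .
\end{equation}

Choose a metric on $T$ for which $T\to S^1=\mathbb R/\mathbb Z$ is a Riemannian submersion, and let $\partial_t$ be the unit horizontal vector field. Let $\varepsilon$ act by $\pm1$ on $F^\pm$. Composing the Hermitian form with $\varepsilon$ gives a positive definite metric on $F$, which we use for all norms and adjoints. Let $\tau_0$ be the usual signature involution, equal to $i^{k(k-1)+2m}*$ on $k$--forms. Then $\tau=\tau_0\otimes\varepsilon$ is a self--adjoint involution of $\Lambda=\Lambda^*T^*T\otimes F$. Denote its eigenbundles by $\Lambda_\pm$.

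A section of $\Lambda$ over $N_t$ has the form $\alpha+dt\wedge\beta$ with $\alpha,\beta\in\Omega^*(N_t;F)$. Using the flat connection on $F|_{N_t}$, define
\[
\delta(\alpha+dt\wedge\beta)=d\alpha-dt\wedge d\beta .
\]
Let $\delta^*$ be its formal adjoint on $N_t$, and put $D=\delta+\delta^*$. The connection preserves the indefinite form, so the Leibniz rule and Stokes' theorem on $N_t$ give the usual identity
\[
\delta^*=-(*\otimes\varepsilon)\,\delta\,(*\otimes\varepsilon)=-\tau\delta\tau .
\]
Hence $D$ anticommutes with $\tau$. By Hodge theory, the kernel of $D$ on $N_t$ consists of two copies of $H^*(N_t;F)$.

The bundle map $c=dt\wedge{}-\iota_{\partial_t}$ satisfies $c^2=-1$ and $c^*=-c$, and it anticommutes with both $D$ and $\tau$. It follows that $-cD$ is self--adjoint and commutes with $\tau$. Let $B$ be its restriction to $\Lambda_+$. Since $c$ preserves $\ker D$ and interchanges $\Lambda_+$ and $\Lambda_-$, the kernel of $B$ on $N_t$ has dimension $\dim H^*(N_t;F)$. By Step 2 this does not depend on $t$.

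Let $\nabla$ denote differentiation along $\partial_t$ with respect to a unitary connection on $\Lambda_+$, corrected by a term of order zero so that it is skew--adjoint on $T$. For $\lambda>0$, the operator $\nabla+\lambda B$ is elliptic on $T$, and its index is independent of $\lambda$. The operator $c(\nabla+B)=c\nabla+D$, from $\Lambda_+$ to $\Lambda_-$, has the symbol of $d+d^*$. This is the symbol of the signature operator with coefficients in $F^+$, plus that of its adjoint with coefficients in $F^-$. The index theorem \cite{AtiyahSinger} therefore gives
\[
\operatorname{ind}(\nabla+\lambda B)=2^{2m}\big\langle \ell\cdot(\ch F^+-\ch F^-),[T]\big\rangle .
\]

It remains to see that this index is zero. Let $\Pi$ be the fiberwise orthogonal projection onto $\ker B$. As the kernel has constant dimension, $\Pi$ is a smooth family of smoothing operators on the fibers. It is bounded on $L^2(T)$, so it is compact as a map from the Sobolev space $W^{1,2}(T)$ to $L^2(T)$. We may thus replace $B$ by $A=B+\Pi$ without changing the index.

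The operator $A$ is self--adjoint and invertible on every fiber. By the elliptic estimate and compactness of $S^1$, the norm $\|Au\|$ controls the $L^2$ norms of $u$ and of its first derivatives along the fibers. The commutator $[\nabla,A]$ is a smooth family of operators of order at most one on the fibers. Hence there is a constant $K$ with $|(u,[\nabla,A]u)|\leq K\|Au\|^2$. For smooth $u$ we obtain
\begin{align*}
\|(\pm\nabla+\lambda A)u\|^2
&=\|\nabla u\|^2+\lambda^2\|Au\|^2\mp\lambda\,(u,[\nabla,A]u)\\
&\geq(\lambda^2-K\lambda)\|Au\|^2 .
\end{align*}
The inequality extends by continuity to $W^{1,2}(T)$, and by elliptic regularity this space contains the $L^2$ kernels of both operators. For $\lambda>K$, it shows that $\nabla+\lambda A$ and its adjoint $-\nabla+\lambda A$ are both injective. The index is zero, which proves \eqref{vanish}.

\smallskip
\noindent\textit{Step 4: The Pontryagin numbers}

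Let $\mathcal A\subset H^*(T;\Q)$ be the graded subalgebra generated by $1$ and the Chern classes of $\E^+$ and $\E^-$. By Step 1, the classes $\theta_a(\E)$ with $a\in\mathcal S$ span $\mathcal A$. Equations \eqref{theta} and \eqref{vanish} then give $\langle\ell\cdot w,[T]\rangle=0$ for every $w\in\mathcal A$. Taking $w$ homogeneous, we find
\begin{equation}\label{higher}
\langle\ell_i\,w,[T]\rangle=0\qquad\text{for all $i\geq0$ and all $w\in\mathcal A$ of degree $4m-4i$.}
\end{equation}

Let $I$ be the kernel of the restriction $H^*(T;\Q)\to H^*(N_0;\Q)$. The manifold $T$ is the union of two open sets, each of which deformation retracts to a fiber, and a class in $I$ vanishes on both. Therefore $I^2=0$.

The fiber $N_0$ has trivial normal bundle, so $\ell_i|_{N_0}$ is a polynomial in the Pontryagin classes of $N$. By hypothesis it is a polynomial in the Chern classes of $E^\pm$. Since $\E|_{N_0}=E$, there is a class $w_i\in\mathcal A$ of degree $4i$ with $\ell_i-w_i\in I$. Expanding $(\ell_i-w_i)(\ell_j-w_j)=0$ gives
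\[
\ell_i\ell_j=\ell_iw_j+\ell_jw_i-w_iw_j .
\]
So the graded subspace $\sum_{i\geq0}\ell_i\mathcal A$ is closed under multiplication. The Pontryagin classes of $T$ are rational polynomials in the $\ell_i$ \cite[\S19]{MilnorStasheff}, so this subspace contains all their products. By \eqref{higher}, its part of degree $4m$ evaluates to zero on $[T]$. This proves Theorem \ref{main}. \qed

\smallskip
\noindent\textit{Proof of Theorem \ref{doubles}}

Write $M=W_1\cup_\varphi-W_2$, and let $M'=W_1\cup_\psi-W_2$, where $\varphi$ and $\psi$ are orientation preserving diffeomorphisms from $N=\partial W_1$ to $\partial W_2$. We use a standard bordism from \cite{KKNO}. Glue $W_1\times[0,3]$ to $-W_2\times[0,3]$, using $\varphi\times\mathrm{id}$ along $N\times[0,1]$ and $\psi\times\mathrm{id}$ along $N\times[2,3]$. After smoothing corners, the boundary consists of $M$, $M'$ and the mapping torus of $h=\psi^{-1}\varphi$. Thus
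\[
[M]-[M']=\pm[T_h]
\]
in the oriented bordism group.

The hypersurface $N\subset M$ has trivial normal bundle. Restricting the flat bundle from $M$ therefore shows that $N$ has flat Pontryagin classes. By Theorem \ref{main}, $M$ and $M'$ have the same Pontryagin numbers. If $M=W\cup_h-W$, we can take $M'$ to be the untwisted double, which bounds $W\times[0,1]$. \qed

\section{The examples}

We construct manifolds $M$ that have signature zero, have a nonzero Pontryagin number, and carry a flat Hermitian bundle $E$ with
\begin{equation}\label{model}
\ch_j(TM\otimes\C)=\ch_j(E^+)\qquad\text{for all } j\geq1 .
\end{equation}
Condition \eqref{model} implies that $M$ has flat Pontryagin classes. All three properties pass to finite covers, so Theorem \ref{examples} will follow from Theorem \ref{doubles}.

Every locally symmetric manifold $M=\Gamma\backslash X$ of noncompact type satisfies \eqref{model}. Indeed, let $\mathfrak g$ be the Lie algebra of the isometry group of $X$, and let $E$ be the flat bundle given by the adjoint action of $\Gamma$ on $\mathfrak g\otimes\C$. The Killing form extends to a parallel Hermitian form on $E$. Each $x\in X$ determines an orthogonal Cartan decomposition $\mathfrak g=\mathfrak k_x\oplus\mathfrak p_x$. The Killing form is negative definite on $\mathfrak k_x$ and positive definite on $\mathfrak p_x\cong T_xX$. Hence $E^+\cong TM\otimes\C$.

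We use two classical facts about a Hermitian symmetric space $X$ of noncompact type and complex dimension $d$. By Borel's theorem \cite{Borel}, $X$ covers a closed complex manifold $\Gamma\backslash X$. By Hirzebruch's proportionality theorem \cite{Hirzebruch}, the Chern numbers of $\Gamma\backslash X$ are those of the compact dual of $X$, multiplied by a single nonzero constant of sign $(-1)^d$. The same then holds for the Pontryagin numbers and the signature.

\smallskip
\noindent\textit{Case 1: Locally symmetric examples, for odd $m\geq3$}

Let $M$ be a closed quotient of the symmetric space of $SO(2,2m)$. Its real dimension is $4m$, and the compact dual is the smooth quadric $Q\subset\CP^{2m+1}$. The middle homology of $Q$ has a basis given by the two families of linear subspaces $\CP^m\subset Q$. For odd $m$ the intersection matrix in this basis is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so $Q$ has signature zero.

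If $x$ is the hyperplane class, then
\[
p(Q)=(1+x^2)^{2m+2}(1+4x^2)^{-1},\qquad \langle x^{2m},[Q]\rangle=2 .
\]
Thus $\langle p_1^m,[Q]\rangle=2(2m-2)^m\neq0$. By proportionality, $M$ has signature zero and $\langle p_1^m,[M]\rangle\neq0$.

\smallskip
\noindent\textit{Case 2: Examples for every $m\geq2$}

Condition \eqref{model} is preserved by connected sums. To see this, let $M=M_1\#M_2$, let $f_i\colon M\to M_i$ be the collapsing maps, and suppose that $E_i$ satisfies \eqref{model} on $M_i$. Put $E=f_1^*E_1\oplus f_2^*E_2$. Below the top degree, \eqref{model} can be checked by restricting to the two punctured summands. In the top degree it follows from the additivity of Pontryagin numbers.

For each $k\geq1$, choose a closed connected complex hyperbolic manifold $Y_k$ of complex dimension $2k$. Its signature is a positive integer $s_k$, and $[Y_k]=s_k[\CP^{2k}]$ in the rational oriented bordism ring. Let $M$ be the connected sum of $s_1s_{m-1}$ copies of $Y_m$ and $s_m$ copies of $-(Y_1\times Y_{m-1})$. Every summand is locally symmetric of noncompact type, so $M$ satisfies \eqref{model}. Rationally,
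\[
[M]=s_1s_{m-1}s_m\big([\CP^{2m}]-[\CP^2\times\CP^{2m-2}]\big).
\]
This class has signature zero. It is nonzero, because the $[\CP^{2k}]$ are polynomial generators of the rational bordism ring, and so it has a nonzero Pontryagin number \cite[\S\S16--18]{MilnorStasheff}.

\smallskip
\noindent\textit{Case 3: Negatively curved examples, for every $m\geq 2$}

Let $M$ be the manifold of Case 2, and fix $\eta>0$. Ontaneda's Riemannian hyperbolization theorem \cite[Theorem 1]{Ontaneda} gives a closed connected oriented Riemannian manifold $M'$ with sectional curvatures in $[-1-\eta,-1]$, together with a smooth map $f\colon M'\to M$ of degree one that pulls the rational Pontryagin classes of $M$ back to those of $M'$. The two manifolds have the same Pontryagin numbers, and hence the same signature. The bundle $f^*E$ satisfies \eqref{model} on $M'$. This completes the proof of Theorem \ref{examples}. \qed

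\section{Further Questions}

Our obstruction is a Pontryagin number, so it gives no information in dimensions $4m+2$.

\begin{question}
Is every closed oriented manifold of dimension $4m+2\geq6$ a twisted double?
\end{question}

One can also ask for a converse to Theorem \ref{doubles}.

\begin{question}
Suppose that a closed $4m$--manifold, $m\geq2$, has flat Pontryagin classes and that all its Pontryagin numbers vanish. Is it a twisted double?
\end{question}

Finally, the two halves of a twisted double are diffeomorphic by a map that reverses the orientations they inherit from $M$. Our argument does not apply to halves that are diffeomorphic by an orientation preserving map.

\begin{question}
Can the manifolds of Theorem \ref{examples} be cut along a closed hypersurface into two pieces that are diffeomorphic in this second sense?
\end{question}

\end{document}
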